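# Haldane and Mott insulators of the double-well Bose-Hubbard model: proofs in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional double-well Bose-Hubbard model (BHM) at one boson per double well, without an occupation cutoff. We prove that its dimerized Haldane insulator, so far seen in simulations of finite rings, exists in the thermodynamic limit when the intra-well hopping $t_1$ exceeds the inter-well hopping $t_2$. For weak dimerization and purely repulsive interactions we obtain the Mott-Haldane boundary, $V=\frac32[U_{\rm LR}+\pi(t_1-t_2)]$, and both nonlocal order parameters to leading order. The phase also exists at arbitrarily strong dimerization with an intra-well attraction. To show this we prove that the spin-1 Heisenberg chain has string order. With cavity-mediated interactions, we prove that the density wave can end directly on a Mott insulator for every $0\le U_{\rm LR}\le U$, and we locate this first-order transition. The main tool is a finite-size gap criterion that does not require reflection positivity.

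## I. Introduction

The BHM [1] describes the competition between superfluid and Mott insulating states of lattice bosons. In one dimension, nearest-neighbor repulsion adds a density wave and a Haldane insulator [2], which carries the string order of den Nijs and Rommelse [3]. In a double-well lattice the hopping alternates. Hard-core bosons then have a Haldane phase without further interactions, but only if $t_2>t_1$ [4,5]. Numerical work shows that interactions can also create such phases in dimerized chains [6,7].

Sicks and Rieger [8] simulated rings of up to 64 double wells at $t_1=2t_2$. With a repulsion $V$ between double wells they found a dimerized Haldane insulator (D-HI). With a cavity interaction $U_d$ they found a dimerized Mott insulator (D-MI) at the tip of the dimerized density wave (D-DW) for $U_{\rm LR}=U$, but not for $U_{\rm LR}=0$.

To our knowledge, neither finding has been proved for any parameters. Stability theorems [9] require perturbations that are small compared with the gap, so they do not describe a change of phase. The "purity bootstrap", with which OpenAI proved the Haldane gap [10], has been sharpened and extended [11–13]. It needs a self-adjoint spatial transfer operator, and soft-core bosons lack the particle-hole symmetry that provides one. For the Heisenberg chain itself the topological index is known [13,14], but we know of string-order certificates only for finite chains [15].

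Here we remove the self-adjointness requirement and extend the method to string correlations. We then prove the D-HI in two regimes (Theorems 1 and 2) and determine the effect of the cavity (Theorem 3). Only Theorem 2 uses computer-assisted results, all of them cited. The regimes are open sets of couplings, but they are not shown to contain the points simulated in [8].

Section II defines the model, states the criterion and solves the decoupled double wells. Section III contains the theorems and Section IV concludes. Two appendices hold the longer proofs.

## II. Model

### A. Hamiltonian of the Double-Well BHM

Each of the $L$ sites of a ring has a left and a right well. With $n_i=n_{i\rm L}+n_{i\rm R}$ and $D=\sum_i(-1)^in_i$, the Hamiltonian of [8] is $H=H_{\rm sr}-U_dD^2/L$, where

$$
\begin{aligned}
H_{\rm sr}=\sum_i\Big[&-(t_1b^\dagger_{i\rm L}b_{i\rm R}+t_2b^\dagger_{i\rm R}b_{i+1,\rm L}+{\rm h.c.})+\frac U2\sum_\sigma n_{i\sigma}(n_{i\sigma}-1)\\
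&+U_{\rm LR}n_{i\rm L}n_{i\rm R}+Vn_in_{i+1}-\mu n_i\Big].
\end{aligned}\tag{1}
$$

We write $\delta n_i=n_i-1$, $U_\pm=(U\pm U_{\rm LR})/2$ and $\mu_0=U_{\rm LR}/2+2V$. We assume $t_1>0$, $t_2\ge0$, $U_-\ge0$ and $0\le V,U_d<U_+$. All Hamiltonians below are then bounded below by $c\sum_i n_i^2-CL$. The length $L$ is even whenever $D$ appears, and $U_d=0$ except in Secs. II C and III C.

### B. Method and Order Parameters

We use the density $\rho$ and the structure factor $S(\pi)=\langle D^2\rangle/L^2$. Vanishing superfluid stiffness, $\rho_s=0$, means $L\sup_\phi|E_L(\phi)-E_L(0)|\to0$, where $E_L(\phi)$ is the ground-state energy with flux $\phi$. For one-site operators $f,g$ let

$$
K(f,g;r)=\Big\langle f_0\prod_{0<k<r}(-1)^{\delta n_k}\,g_r\Big\rangle .
$$

At $r=L/2$, the choice $f=g=(-1)^{\delta n}$ gives the parity order $\mathcal O_p$ of [8], and $f=g=\delta n(-1)^{\delta n}$ gives the string order $\mathcal O_s$. A D-HI and a D-MI both have a unique gapped ground state with $\rho=1$ and $\rho_s=S(\pi)=0$ as $L\to\infty$. The D-HI has $\mathcal O_p=0$ and $\mathcal O_s$ bounded away from zero. The D-MI has $\mathcal O_p>0$.

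Up to a constant, $H_{\rm sr}=\sum_io_i-\sum_{i,a}A^a_iB^a_{i+1}$, with a one-site term $o$ and

$$
A=(\sqrt{t_2}\,b_{\rm R}^\dagger,\ \sqrt{t_2}\,b_{\rm R},\ \sqrt V\delta n),\qquad B=(\sqrt{t_2}\,b_{\rm L},\ \sqrt{t_2}\,b_{\rm L}^\dagger,\ -\sqrt V\delta n).
$$

Call a site *reversed* if $A$ and $B$ are exchanged on it. We use three rings, each with a self-adjoint Hamiltonian.

| Ring $j$ | Arrangement | Sites $N_j$ | Junctions |
|---|---|---|---|
| 0 | $2r$ ordinary sites | $2r$ | 0 |
| 1 | $r$ ordinary, then $r$ reversed | $2r$ | 2 |
| 2 | the pattern of ring 1, twice | $4r$ | 4 |

**Criterion.** There are an integer $\ell\ge2$, numbers $\beta,\varepsilon>0$ and real $e,d$ with $\varepsilon\exp(200\beta|d|)<\varepsilon_*$ such that the partition functions of these rings obey

$$
\big|\log Z_j(r,\beta')+\beta'(N_je+2jd)\big|<\varepsilon \tag{2}
$$

for $j=0,1,2$, $\ell\le r\le3\ell$ and $\beta'\in\{\beta,2\beta\}$.

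Here $\varepsilon_*$ is a small absolute constant. Put $\ell_k=6^k\ell$ and $\varepsilon_k=(C_0\varepsilon)^{2^k}/C_0$, where $C_0\ge1$ is an absolute constant with $C_0\varepsilon_*\ll1$.

**Proposition.** The criterion implies the following, with an absolute constant $C$.

1. For $L\ge6\ell$ the ground state is unique, with gap at least $1/\beta$. The density is an integer independent of $L$, and $\rho_s=0$.
2. For $L\ge12\ell_k$, both $\beta E_L/L$ and the expectation of any norm-one operator on $6\ell_k$ consecutive sites are within $C\sqrt{\varepsilon_k}$ of their limits.
3. If $\rho=1$, there is $M(f,g)$ with $|K(f,g;r)-M(f,g)|\le C\sqrt{\varepsilon_k}\|f\|\|g\|$ for $6\ell_k\le r\le L/2$. Moreover, $M(f,f)M(g,g)=M(f,g)M(g,f)$.
4. The criterion still holds after grouping a fixed number of sites into one.

Appendix A gives the proof. It allows any real, symmetric, number-conserving $o$, so it also covers grouped sites. We need four consequences.

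*Structure factor.* Let the gap be $\Delta$ and $\rho=1$. An inter-well hop changes $D$ by $\pm2$, so

$$
{\rm Var}\,D\le\frac{\langle[D,[H_{\rm sr},D]]\rangle}{2\Delta}\le\frac{2t_2L}{\Delta}. \tag{3}
$$

Translation invariance gives $\langle D\rangle=0$, hence $S(\pi)\to0$.

*Selection rule* (compare [2,16]). Let $\tilde f=-\delta n$ for $|\delta n|\le1$ and $\tilde f=0$ otherwise, and put $\tilde{\mathcal O}_s=M(\tilde f,\tilde f)$. With $p_j=\prod_{k\le j}(-1)^{\delta n_k}$, the numbers $\mathcal O_p$ and $-\tilde{\mathcal O}_s$ are the long-distance limits of the autocorrelations of $p_j$ and $p_j\tilde f_j$. Averaging over the ring shows that both are nonnegative. Reflection symmetry makes $M$ symmetric on functions of $\delta n$, so part 3 gives $\mathcal O_p\tilde{\mathcal O}_s\ge0$. Therefore

$$
\mathcal O_p\,\tilde{\mathcal O}_s=0. \tag{4}
$$

*Continuity.* The criterion consists of finitely many strict inequalities, and the rates above depend only on $\ell$ and $\varepsilon$. Suppose that partition functions and ground states on each fixed ring converge to those of a chain satisfying the criterion. Then the criterion eventually holds, and $\rho$ and $M$ converge.

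This covers small changes of the couplings. It also covers a nonnegative one-site penalty whose strength tends to infinity, such as $U\to\infty$. In that case the eigenvalues increase to those of the Hamiltonian compressed to the kernel of the penalty, by monotone convergence of forms.

*Large occupations.* Fix $U_0$ and let $U>U_0$. The variational principle gives

$$
\tfrac12(U-U_0)\sum_{i\sigma}\langle n_{i\sigma}(n_{i\sigma}-1)\rangle\le E_L|_{U=\infty}-E_L|_{U_0}\le CL .
$$

The end operators of $\mathcal O_s$ and $\tilde{\mathcal O}_s$ differ only for $n_i\ge3$. By the Cauchy-Schwarz inequality, every limit point of $\mathcal O_s$ is therefore $\tilde{\mathcal O}_s+O(U^{-1/2})$.

To prove a D-HI for all large finite $U$, it thus suffices to show the criterion, $\rho=1$ and $\mathcal O_s<0$ at $U=\infty$. The same holds for a D-MI with $\mathcal O_p>0$.

### C. Ground States without Inter-Well Hopping

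Let $\mathcal E_N-t_1N$ be the lowest energy of $N$ bosons in one double well at $\mu=0$. Then $\mathcal E_0=\mathcal E_1=0$ and

$$
\mathcal E_2=u:=U_++2t_1-\sqrt{U_-^2+4t_1^2}. \tag{5}
$$

**Lemma 1.** $\mathcal E_N\ge uN(N-1)/2$ for all $N$.

*Proof.* The claim is immediate for $U_-=0$, so let $U_->0$ and $N\ge2$. Let $\Sigma_{x,y,z}$ be the sums of the Pauli matrices of the $N$ particles, with $\Sigma_z=n_{\rm L}-n_{\rm R}$. Put $a=(N-\Sigma_x)/2$. The shifted Hamiltonian is

$$
\tfrac12U_+N(N-1)+2t_1a+\tfrac12U_-(\Sigma_z^2-N).
$$

Its ground state is positive, hence symmetric under exchange of the wells. It therefore lies in the sector of even $a$, where $a^2\ge2a$.

For $0<s\le1$ put $\gamma=(1-s)/(1+s)$. Combine $\Sigma_z^2+\gamma^2\Sigma_y^2\ge2\gamma\Sigma_x$ with $\Sigma_x^2+\Sigma_y^2+\Sigma_z^2=N(N+2)$. In the even sector this gives

$$
\Sigma_z^2-N\ge-sN-a\,\frac{1-s^2}{s}\,[1+\gamma(N-2)]\ge-sN-a(N-1)\frac{1-s^2}{s}.
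$$

Let $s_2>0$ solve $U_-(1-s_2^2)=4t_1s_2$, so that $u=U_+-U_-s_2$. For $s=\min\{1,(N-1)s_2\}$ the total coefficient of $a$ is nonnegative, and the claim follows. ∎

Now set $t_2=V=0$ and $\mu'=\mu+t_1$. With $X$ bosons on even sites and $Y$ on odd sites, the energy per site is

$$
\tfrac12(\mathcal E_X+\mathcal E_Y)-\tfrac12\mu'(X+Y)-\tfrac14U_d(X-Y)^2 .
$$

At $U_d=u/2$, Lemma 1 bounds this below by $uN^2/8-(u/4+\mu'/2)N$ with $N=X+Y$. Equality holds for $N=2$. For $u/4<\mu'<3u/4$ the minimizers are therefore exactly $(1,1)$, $(2,0)$ and $(0,2)$.

## III. Results

### A. Standard Double-Well BHM

We first recall a free-fermion reference case, $U=\infty$ and $U_{\rm LR}=V=\mu=0$. After a Jordan-Wigner transformation, put $\sigma_x=2n_x-1$ and $G_{xy}=2\langle c^\dagger_xc_y\rangle-\delta_{xy}$ for wells $x,y$. Wick's theorem gives $\langle\prod_{x\in X}\sigma_x\rangle=\det G_X$. The matrix $G$ connects only left to right wells, with symbol $\tau/|\tau|$, where $\tau(k)=t_1+t_2e^{-ik}$.

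The parity correlation is the square of the Toeplitz determinant of this symbol. For the string, write $\delta n=(\sigma_{\rm L}+\sigma_{\rm R})/2$. The terms with equal end operators vanish. The other two are minus the squares of the Toeplitz determinants of $e^{\pm ik}\tau/|\tau|$.

The determinant of a unimodular symbol with nonzero winding number tends to zero. For zero winding number, Szegő's strong limit theorem gives $(1-\gamma^2)^{1/4}$, where $\gamma$ is the smaller hopping divided by the larger. Hence

$$
\mathcal O_p=\sqrt{1-t_2^2/t_1^2}\quad(t_1>t_2),\qquad \mathcal O_s=-\tfrac14\sqrt{1-t_1^2/t_2^2}\quad(t_1<t_2). \tag{6}
$$

### B. Double-Well BHM with Nearest-Neighbor Interaction

**Theorem 1 (weak dimerization).** Let $(t_1-t_2,U_{\rm LR},V)=\eta\,t_2\,(x,y,z)$ with fixed $x$ and fixed $y,z\ge0$. Let $\mu=\mu_0$ and assume

$$
m:=t_2-t_1+\frac{2V-3U_{\rm LR}}{3\pi}\ne0 . \tag{7}
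$$

For every sufficiently small $\eta>0$ and all $U\ge U_0(\eta)$, the gap of all long rings is at least $c|m|$, with $c>0$ independent of $\eta$ and $U$. The ground state is

- a D-HI with $\mathcal O_s\simeq-\sqrt{m/(8t_2)}$ if $m>0$,
- a D-MI with $\mathcal O_p\simeq\sqrt{2|m|/t_2}$ if $m<0$.

The relative errors vanish as $U\to\infty$ and then $\eta\to0$. Each phase persists in a neighborhood of these couplings.

*Proof.* Appendix B proves the criterion with $\beta\le C/|m|$, together with $\rho=1$ and the two asymptotic formulas, at $U=\infty$. Section II B transfers these to large finite $U$ and to nearby couplings. ∎

For example, $(x,y,z)=(1,1,0)$ gives a D-MI and $(1,1,7)$ gives a D-HI. The repulsion $V$ thus creates the Haldane phase against the dimerization of the hopping. In Eq. (7), exchange between adjacent wells contributes $V/\pi$ and exchange between third neighbors contributes $-V/3\pi$. Here $V$ exceeds $|m|$, so it is not small on the scale of the gap.

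**Theorem 2 (strong dimerization).** The spin-1 antiferromagnetic Heisenberg chain has string order $\mathcal O_s\le-1/900$. For every sufficiently large $t_1/t_2$ and all sufficiently large $U$, model (1) is a D-HI with $\mathcal O_s<-10^{-3}$ in a neighborhood of $V=t_2/2$, $U_{\rm LR}=-2t_1$, $\mu=\mu_0$.

The proof uses three known results on $\sum_j\mathbf S_j\cdot\mathbf S_{j+1}$ on even rings.

**(H1)** [10,11] The partition function is $Z_L(\beta)=\sum_i\lambda_i(\beta)^L$ with real $\lambda_i$. Along $\ell=2304\cdot2^j$, $\beta=784\cdot2^j$, the ratios $Z_{2\ell}(\beta)/Z_\ell(\beta)^2$ and $Z_{2\ell}(2\beta)/Z_{2\ell}(\beta)^2$ tend to one. The gap exceeds $\Delta=0.0729$ for $L\ge36$.

**(H2)** [13,14] The ground states converge to a state of index $-1$. That is, $\langle\exp(-2\pi i\sum_{j=1}^RjS^z_j/R)\rangle\to-1$ as $R\to\infty$ through even values.

**(H3)** [17] If the energy per site is $-e_0$, the Fourier transform of $\langle S^z_0S^z_j\rangle$ obeys $\hat s(k)\le\sqrt{e_0/6}\,|\tan(k/2)|$ for $k\ne\pi$.

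*Proof. Reduction to spin 1* (as in [4]). At $U=\infty$ and the stated couplings, $o$ is a constant plus $2t_1$ times the projector on the antisymmetric one-boson state. The other three states form a spin 1, on which $\delta n=S^z$ and $b^\dagger_{\rm L},b^\dagger_{\rm R}$ compress to $S^+/2$.

As $t_1\to\infty$ we therefore obtain $\frac12t_2\sum_j\mathbf S_j\cdot\mathbf S_{j+1}$, after rotating alternate spins by $\pi$ about the $z$ axis. A spin flip turns reversed sites into ordinary ones, so all three rings are even Heisenberg rings. Their ground states are singlets, so $\rho=1$.

Since $Z_\ell(2\beta)\le Z_\ell(\beta)^2$, (H1) also gives $Z_{2\ell}(2\beta)/Z_\ell(2\beta)^2\to1$. At both temperatures, one $\lambda_i$ therefore dominates $Z_L$ for all even $L\ge\ell$. The second ratio in (H1) then yields Eq. (2) with $d=0$ and arbitrarily small $\varepsilon$. By Sec. II B, applied first to $t_1$ and then to $U$, it remains to bound the string order of the Heisenberg chain.

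*Heights.* In the infinite chain the commuting operators $S_j^z$ form a stationary process $s_j\in\{0,\pm1\}$. Rotation invariance gives $P(s_j\neq0)=2/3$. The inequality $\mathbf S_2\cdot(\mathbf S_1+\mathbf S_3)\ge-3$ gives $e_0\le3/2$. The double-commutator bound $\Delta\hat s(k)\le\frac23e_0(1-\cos k)$ and (H3) give

$$
\hat s(k)\le\min\Big\{\frac{1-\cos k}{\Delta},\ \frac12\Big|\tan\frac k2\Big|\Big\}. \tag{8}
$$

Thus $\hat s(k)/|1-e^{ik}|^2$ is bounded. The spectral representation then defines a stationary, square-integrable, mean-zero process $z_j$ with $z_j-z_{j-1}=s_j$ and bounded spectral density. This is the height variable of [3,18]. Summation by parts gives

$$
\sum_{j=1}^R\frac jRs_j=z_R-\frac1R\sum_{j=0}^{R-1}z_j ,
$$

and the last average tends to zero in mean square. By (H2), $\langle e^{-2\pi iz_0}\rangle=-1$. Hence $z_j\in\mathbb Z+\frac12$ almost surely.

*String order.* Put $y_j=(z_{j-1}+z_j)/2$. This is an integer if $s_j\neq0$ and a half-odd integer otherwise. Using the first bound of Eq. (8) for $k<\Delta/2$ and the second for $k>\Delta/2$,

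$$
\langle y_0^2\rangle=\frac1{4\pi}\int_0^\pi\hat s(k)\cot^2\frac k2\,dk\le\frac{1-\log\sin(\Delta/4)}{4\pi}<\frac{5.01}{4\pi}<\frac25 .
$$

Let $\nu_j=(-1)^{y_j}$ if $s_j\ne0$, and $\nu_j=0$ otherwise. Sites with $s_0=0$ contribute at least $\frac13\cdot\frac14$ to $\langle y_0^2\rangle$, so $P(\nu_0=-1)\le\frac25-\frac1{12}$. Therefore

$$
\langle\nu_0\rangle\ge\frac23-2\Big(\frac25-\frac1{12}\Big)=\frac1{30}.
$$

Finally, $y_r-y_0=\sum_{0<k<r}s_k+(s_0+s_r)/2$ implies $s_0(-1)^{s_1+\dots+s_{r-1}}s_r=-\nu_0\nu_r$. The limit of $\langle\nu_0\nu_r\rangle$ exists by the Proposition. It equals $\lim_R\langle(R^{-1}\sum_{j=1}^R\nu_j)^2\rangle$, which is at least $\langle\nu_0\rangle^2\ge1/900$. ∎

The numerical value for the Heisenberg chain is $\mathcal O_s\approx-0.374$ [19].

### C. Double-Well BHM with Long-Range Interaction

Let $e(h)$ be the limiting ground-state energy per site of $H_{\rm sr}-hD$. It is even and concave. Define

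$$
F(h)=e(h)+\frac{h^2}{4U_d},\qquad U_d^*=\inf_{h\ne0}\frac{h^2}{4[e(0)-e(h)]}.
$$

The next lemma adapts the approximating-Hamiltonian method [20] to unbounded occupations.

**Lemma 2.** The ground-state energy per site of $H$ tends to $\min_hF(h)$.

*Proof.* The upper bound follows from $-U_dD^2/L\le-hD+Lh^2/(4U_d)$.

For the lower bound, choose a partition $\sum_j\chi_j(D)^2=1$ with $\chi_j$ supported on $|D-j\sqrt L|\le\sqrt L$ and $|\chi_j'|\le C/\sqrt L$. Replacing $H$ by $\sum_j\chi_jH\chi_j$ changes each inter-well matrix element by a relative amount $O(1/L)$. The ground-state expectation thus changes by $O(1)$.

On the support of $\chi_j$, the first inequality with $h=2U_dj/\sqrt L$ is an equality up to $U_d$. Stability at a slightly larger $U_d$ confines the minimizing $h$ to a bounded set, on which the concave energy densities converge uniformly. ∎

**Theorem 3.**

(a) Let $H_{\rm sr}$ satisfy the criterion with $\rho=1$. Then $U_d^*>0$. For $U_d<U_d^*$ we have $S(\pi)\to0$, and translation averages of bounded local functions of the occupations have the same limits as at $U_d=0$. For $U_d>U_d^*$ we have $\liminf S(\pi)>0$.

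(b) Let $V=0$, $0\le U_{\rm LR}\le U$ and $u/4<\mu+t_1<3u/4$. For small $t_2$ the system is in the D-MI of part (a) for $U_d<U_d^*$. In an interval above $U_d^*$ it is a D-DW with $\rho=1$ and $S(\pi)=1-o(1)$ as $t_2\to0$. The transition is direct and of first order, at

$$
U_d^*=\frac u2+O(t_2),\qquad\text{and}\qquad U_d^*=\frac U2+\frac{t_2^2}{2U}+o(t_2^2)\ \text{ if }U_{\rm LR}=U. \tag{9}
$$

These statements are locally uniform in $t_1>0$ and $\mu$.

*Proof of (a).* Group the sites in pairs. By continuity, $H_{\rm sr}-hD$ has a uniform gap $\Delta$ and $\rho=1$ for small $|h|$. Equation (3) then gives $-\partial_h^2E_L\le2\,{\rm Var}D/\Delta\le4t_2L/\Delta^2$, so

$$
e(0)-e(h)\le2t_2h^2/\Delta^2 . \tag{10}
$$

For the remaining $h$, stability gives $e(0)-e(h)\le C(1+h^2)$. Hence $U_d^*>0$.

For $U_d<U_d^*$, Lemma 2 gives the energy density $e(0)$ both at $U_d$ and slightly above it. Using the ground state as a trial state at the larger value gives $S(\pi)\to0$, and then $\langle H_{\rm sr}\rangle/L\to e(0)$.

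Let $O$ be a bounded real function of the occupations in a block of sites. Add $sO$ to every block of $H_{\rm sr}$. For small $|s|$ the criterion persists, so by part 2 of the Proposition the energy density is differentiable at $s=0$. The variational principle for both signs of $s$ identifies the average of $O$ with this derivative, which is its value at $U_d=0$.

For $U_d>U_d^*$, we have $U_d\liminf S(\pi)\ge e(0)-\min F>0$.

*Proof of (b).* At $t_2=0$ and $U_d=u/2$, Sec. II C shows that $F$ is minimal exactly at $h=0,\pm u$. At each of these fields a pair of sites has a unique gapped ground state with two bosons. The pairs are decoupled, so the criterion holds for large $\beta$. It persists for nearby $h$ and $\mu$ and for small $t_2$. At $h=0$, $\mathcal O_p$ tends to one as $t_2\to0$.

Inter-well hopping changes $e(h)$ by $O(t_2)$, locally uniformly. For $U_d$ near $u/2$ the minimizers of $F$ therefore stay near $0,\pm u$. By Eq. (10), the only minimizer near zero is $h=0$ when $t_2$ is small.

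Let $F_{\rm DW}$ be the minimum of $F$ near $h=u$. Then $F_{\rm DW}-e(0)=u/2-U_d+O(t_2)$, and this difference decreases strictly with $U_d$. Its zero is $U_d^*$. Above it, the $\mu$ derivative of the energy gives $\rho=1$. The one-sided $U_d$ derivatives bound $S(\pi)$ between values of $h^2/(4U_d^2)$ at minimizers. These tend to one, because the minimizers tend to $\pm2U_d$.

For $U_{\rm LR}=U$, the hopping boson lands in either the symmetric or the antisymmetric orbital. The second-order energies per site are

$$
-t_2^2\Big[\frac1U+\frac1{2(U+2t_1)}\Big]\ \ (h=0),\qquad-t_2^2\Big[\frac1{2U}+\frac1{2(U+2t_1)}\Big]\ \ (h=U).
$$

By part 2 of the Proposition, a ring whose length is a power of $\log(1/t_2)$ determines $e(h)$ to $O(t_2^3)$. On that ring the perturbative remainder is $o(t_2^2)$, uniformly for $h$ near $0$ and $U$. The difference of the two energies gives Eq. (9). ∎

By (a), the D-HI of Theorems 1 and 2 keeps its string and parity correlations in a weak cavity field, when $L\to\infty$ is taken before $r\to\infty$.

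For $U_{\rm LR}<U$, the energy $u$ increases with $t_1$ from $U_{\rm LR}$ to $U_+$. Suppose $U_{\rm LR}/2<U_d<(U+U_{\rm LR})/4$ and increase both hoppings at a large fixed ratio $t_1/t_2$. By (b), the D-DW then ends on a D-MI at

$$
t_1=\frac{(2U_d-U_{\rm LR})(U-2U_d)}{2(U+U_{\rm LR}-4U_d)}+O(t_2).
$$

A Mott phase at the tip therefore needs no intra-well repulsion. The point $U_{\rm LR}=0$, $U_d=0.3U$, at which [8] found none, lies outside this window. For $U_{\rm LR}=U$ and $U_d=0.6U$, extrapolating Eq. (9) beyond its proved range gives $t_2\approx0.45U$, close to the value $0.49U$ of [8].

## IV. Conclusion

The soft-core double-well BHM has a dimerized Haldane insulator in the thermodynamic limit with $t_1>t_2$. It occurs at weak dimerization with all interactions repulsive, and at arbitrarily strong dimerization with an intra-well attraction. In a cavity, the density wave can end directly on a Mott insulator for every intra-well repulsion between $0$ and $U$. The proofs also give string order in the spin-1 Heisenberg chain and a gap criterion without reflection positivity.

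The thresholds for "large $U$", "small $\eta$" and "small $t_2$" are not explicit. The D-HI at the intermediate couplings of [8] still rests on simulation. We have not treated the critical line itself or the stiffness at $U_d>0$.

## Appendix A: Purity Bootstrap without Reflection Positivity

The transfer operator and the squaring of errors come from [10]. Symmetry twists also appear in [12], and local insertions in [13]. The new step is to control the singular values of a non-normal operator through rings 1 and 2. Non-normality costs a power of $\varepsilon$, which we recover by multiplying lengths by six while only doubling $\beta$.

We impose a large occupation cutoff, which preserves the criterion. All estimates compare finite rings and are uniform in the cutoff, so they survive its removal.

A bond history $\xi$ is a finite set of times in $[0,\beta']$, each with a label $a$. We use Lebesgue measure on the ordered times. Let $T(\xi,\xi')$ be the one-site trace of $e^{-\beta'o}$ with time-ordered insertions of $B^a$ from $\xi$ and $A^a$ from $\xi'$.

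This kernel is real and grows at most exponentially in the number of insertions. Hence $T$ is Hilbert-Schmidt, and $T^\dagger$ describes a reversed site. The Dyson series gives, in Schatten norms,

$$
Z_0={\rm Tr}\,T^{2r},\qquad Z_1=\|T^r\|_2^2,\qquad Z_2=\|T^r\|_4^4 .
$$

**Lemma 3.** Let $\|X\|_2=1$, $\|X\|_4^4\ge1-\delta$ and $|{\rm Tr}X^2|\ge\kappa^2$, with $\sqrt\delta\,\kappa^{-4}$ small. Then $X=\nu(P+E)$, where $\nu\neq0$, $P$ is a rank-one idempotent, $PE=EP=0$, $\|P\|\le C/\kappa$ and $\|E\|_2\le C\sqrt\delta\,\kappa^{-4}$.

*Proof.* The largest singular value obeys $s^2\ge1-\delta$. Thus $X=s|v\rangle\langle w|+R$ with $\|R\|_2\le\sqrt\delta$, and $|s\langle w|v\rangle|^2\ge\kappa^2-3\sqrt\delta$.

So $Y=X/(s\langle w|v\rangle)$ is within $C\sqrt\delta/\kappa$ of the idempotent $P_0=|v\rangle\langle w|/\langle w|v\rangle$. On $|z-1|=\frac12$ the resolvent of $P_0$ has norm at most $C/\kappa$. The Riesz projection $P$ of $Y$ therefore has rank one, and $\|P-P_0\|_2$ and $\|Y-P\|_2$ are at most $C\sqrt\delta\,\kappa^{-3}$. Its eigenvalue $y$ obeys $|y-1|\le\|Y-P\|$. Take $E=(Y-P)(1-P)/y$. ∎

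We also use the elementary bound, valid for any Hamiltonian,

$$
\sum_{j\ge1}e^{-\beta(E_j-E_0)}\le\frac{Z(\beta)^2}{Z(2\beta)}-1 . \tag{A1}
$$

**Dominant eigenvalue.** For $\ell\le r\le2\ell$, Eq. (2) lets us apply Lemma 3 to $T^r/\|T^r\|_2$ with $\delta=3\varepsilon$ and $\kappa^2=\frac12\exp(-2\beta'|d|)$. This gives $\|E\|_2\le C\varepsilon^{0.46}\le\varepsilon^{1/3}$.

Hence $T$ has a simple eigenvalue $\lambda$ of strictly largest modulus, with projection $P$. The remainders $\mathsf E_r=\lambda^{-r}T^r-P$ satisfy $\mathsf E_{r+s}=\mathsf E_r\mathsf E_s$. For $r\ge\ell$ and $L\ge2\ell$ it follows that

$$
\|\mathsf E_r\|_2\le\varepsilon^{\lfloor r/\ell\rfloor/3},\qquad\|\mathsf E_L\|_1\le\varepsilon^{\lfloor L/\ell\rfloor/3}. \tag{A2}
$$

Since ${\rm Tr}\,T^L>0$ for all $L\ge2$, we have $\lambda>0$. Define $e_{\beta'}$ and $d_{\beta'}$ by $\lambda=\exp(-\beta'e_{\beta'})$ and $\|P\|=\exp(-\beta'd_{\beta'})$. For all $r\ge\ell$,

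$$
\log Z_j(r,\beta')=-\beta'(N_je_{\beta'}+2jd_{\beta'})+O(\varepsilon^{\lfloor r/\ell\rfloor/3}). \tag{A3}
$$

Comparison with Eq. (2) at $r=3\ell$ gives

$$
\ell\beta|e_{\beta'}-e|+\beta|d_{\beta'}-d|\le C\varepsilon . \tag{A4}
$$

**Iteration.** By (A3) and (A4), Eq. (2) extends to $r\le18\ell$ with error $C\varepsilon$. By (A1), excited states on these rings have relative weight $O(\varepsilon)$ at $\beta$, and hence $O(\varepsilon^2)$ at $2\beta$ and $4\beta$. Thus $Z_j(r,4\beta)=Z_j(r,2\beta)^2[1+O(\varepsilon^2)]$.

Together with (A3) at $2\beta$, this proves Eq. (2) for the data $(6\ell,2\beta,C_0\varepsilon^2,e_{2\beta},d_{2\beta})$. By (A4), the quantity $q=\varepsilon\exp(200\beta|d|)$ is replaced by at most $2C_0q^2$. The step can therefore be repeated indefinitely, and $q\to0$. Part 4 follows by using the extended range of $r$ at a level where $\ell_k$ is much larger than the block size.

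From now on $(\ell,\beta,\varepsilon)$ denotes any level $k$. Call $L$ *admissible* if $6\ell\le L\le\ell\varepsilon^{-1/4}$. We take $\varepsilon_*^{-1/4}\ge432$, so that consecutive ranges overlap.

**Gap and stiffness.** For admissible $L$, (A1), (A2) and (A4) bound the weight of excited states at $\beta$ by $C\varepsilon^{3/4}$. Since $\beta_k=2^k\beta_0$ and $\varepsilon_k\le(C_0\varepsilon_0)^{2^k}$, the gap is at least $1/\beta_0$. Gibbs and ground-state expectations differ by $O(\varepsilon^{3/4})$, and $\beta E_L=\beta Le_\beta+O(\varepsilon^{3/4})$.

A flux inserts the multiplication operator $e^{i\phi w(\xi)}$, where $w$ is the net number of hops in $\xi$. Number conservation makes it commute with $T$, so it acts as a phase on the range of $P$. By (A2), the partition functions at $\beta$ and $2\beta$ change only by a factor $1+O(\varepsilon^2)$. Hence $\beta|E_L(\phi)-E_L(0)|\le C\varepsilon^{3/4}$, which gives $\rho_s=0$.

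**Local observables.** Let $T[O]$ be the kernel of $s\ge\ell$ sites with $O$ inserted at time zero. Then $\|T[O]\|_2^2$ is the unnormalized expectation of $O\otimes\bar O$ on ring 1. Therefore

$$
\|T[O]\|_2\le\|O\|\,\|T^s\|_2\le C\|O\|\lambda^s\varepsilon^{-1/200}. \tag{A5}
$$

Take $s=6\ell$ and $\|O\|\le1$. For every admissible $L\ge12\ell$, the expectation of $O$ is $\lambda^{-s}{\rm Tr}(T[O]P)+O(\sqrt\varepsilon)$. Summing the errors over the overlapping levels proves part 2.

**Density.** Let $T_\theta$ be the one-site kernel with $e^{i\theta\delta n}$ inserted. Each of the three rings conserves $\sum\pm\delta n_i$, with the minus sign on reversed sites. Its ground state dominates the trace, so replacing $T$ by $T_\theta$ changes $|Z_j|$ by a factor $1+O(\varepsilon)$ for $r\le3\ell$.

Lemma 3 and (A2) therefore apply to $T_\theta$, with eigenvalue $\lambda_\theta$ and $\|P_\theta\|\le C\varepsilon^{-1/200}$. Let $Q_L$ be the ground-state value of $\sum_i\delta n_i$. For admissible $L$ and all $\theta$,

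$$
e^{i\theta Q_L}=(\lambda_\theta/\lambda)^L[1+O(\varepsilon^{3/4})]. \tag{A6}
$$

An integer $Q$ with $e^{i\theta Q}$ close to one for all $\theta$ is zero. Hence $Q_{L+1}-2Q_L+Q_{L-1}=0$ and $Q_{12\ell}=2Q_{6\ell}$. So $Q_L/L$ is a fixed integer, which completes part 1.

**Strings.** If $Q_L=0$, then (A6) and its quotients give $(\lambda_\pi/\lambda)^s=1+O(\varepsilon^{3/4})$ for all $0\le s\le\ell\varepsilon^{-1/4}$.

Let $X_f$ be the kernel of $\ell$ sites with $f$ on the last one, and $Y_g$ the kernel of $\ell$ sites with $g$ on the first one. For admissible $L$ and $6\ell\le r\le L/2$, (A2) and (A5) give

$$
K(f,g;r)=\frac{{\rm Tr}(X_fT_\pi^{r-1}Y_gT^{L-r+1-2\ell})}{{\rm Tr}\,T^L}+O(\varepsilon^{3/4})=\frac{{\rm Tr}(X_fP_\pi Y_gP)}{\lambda^{2\ell}}+O(\sqrt\varepsilon).
$$

Both projections have rank one, so the last trace is a function of $f$ times a function of $g$. The pair $(r,L)=(36\ell,72\ell)$ belongs to two consecutive levels, so these products converge to a limit $M(f,g)$. For $6\ell\le r<36\ell$, part 2 at the next level extends the estimate to all larger $L$. This proves part 3. ∎

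## Appendix B: Hard-Core Chain at Weak Dimerization

Set $t_2=1$, $U=\infty$ and $\mu=\mu_0$. The one-site unitary $b_{\rm L}\leftrightarrow b^\dagger_{\rm R}$ preserves $o$ and exchanges $A$ with $B$. All three rings are therefore ordinary rings.

We compare $H$ with the free chain $H_0$ of Sec. III A at $t_1=1-m$. All estimates are uniform on the segment of couplings from $H_0$ to $H$, along which $m$ is constant. In estimates we write $m$ for $|m|$. The symbol $\lesssim$ allows a fixed power of $\log(1/m)$, and we consider $1\le mL\lesssim1$.

**Normal ordering.** Fix periodic or antiperiodic fermionic boundary conditions, and let $\Omega$ be the ground state of $H_0$. After subtracting its energy, $H_0=\sum_k\omega_ka_k^\dagger a_k$, summed over particles and holes. The energies obey $\omega_k\ge m$ and $\omega_k\asymp m+|k-\pi|$.

The symbol of $G$ differs from its value at $m=0$ by at most $2m/\omega_k$, and it has bounded variation. For distinct wells at distance $s$,

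$$
G_{xy}=\frac{2\sin(\pi s/2)}{\pi s}+O\Big(m\log\frac1m+\frac sL\Big). \tag{B1}
$$

The interaction is a sum of terms $V_{xy}(n_x-\frac12)(n_y-\frac12)$. Normal ordering with respect to $\Omega$ adds $V_{xy}G_{xy}/2$ to the hopping between $x$ and $y$. Up to $O(m^2\log\frac1m)$, the hopping symbol becomes

$$
t_1+\frac{U_{\rm LR}}\pi+\Big(1+\frac V\pi\Big)e^{-ik}-\frac V{3\pi}e^{ik}.
$$

By Eq. (7), this agrees at $k=\pi$ with the symbol of $H_0$. So $H':=H-\langle H\rangle_\Omega=H_0+W$, where $W$ is normal ordered. Its quartic couplings are $O(m)$, and its quadratic symbol is $O(m\omega_k+m^2\log\frac1m)$.

**Bounds on $W$.** Write $W=W_++W_0+W_-$, where $W_+$ contains only creation operators and $W_-=W_+^\dagger$. The quartic terms are built from fields $\alpha_x=L^{-1/2}\sum_kv_ke^{\pm ikx}a_k$ with bounded $v_k$.

Split each field into shells $\omega_k\asymp2^{-j}$. Then $\|\alpha_x^{(j)}\|\le C2^{-j/2}$ and $\sum_x\|\alpha_x^{(j)}\psi\|^2\le C2^j\|H_0^{1/2}\psi\|^2$. In a product of $s$ fields, move the shell of highest energy to the right and bound the others in norm. This gives

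$$
\Big(\sum_x\|\alpha_x^1\cdots\alpha_x^s\psi\|^2\Big)^{1/2}\le C\sum_j2^{j(2-s)/2}\,\|H_0^{1/2}\psi\| . \tag{B2}
$$

The sum over $j$ is $O(m^{-1/2})$ for $s=1$, $O(\log\frac1m)$ for $s=2$, and $O(1)$ for $s\ge3$. The Cauchy-Schwarz inequality, applied also to the quadratic terms, yields

$$
|\langle\varphi|W_0|\psi\rangle|\le C\sqrt m\,\|H_0^{1/2}\varphi\|\|H_0^{1/2}\psi\|,\qquad\|W_-\psi\|\le Cm\sqrt L\,\|H_0^{1/2}\psi\| . \tag{B3}
$$

Expand $W_+=\sum_Iw_Ia_I^\dagger$ over sets $I$ of modes with zero total momentum and total energy $\omega_I$. There are $O(L)$ pairs, with $|w_I|\le Cm(\omega_I+m\log\frac1m)$. There are $O(L^3)$ quadruples, with $|w_I|\le Cm/L$ and $\omega_I\ge(\omega_1\omega_2\omega_3)^{1/3}$. Hence

$$
E^{(2)}:=-\sum_I\frac{|w_I|^2}{\omega_I}=O(m^2L),\qquad\sum_I\frac{|w_I|^2}{\omega_I^2}\lesssim m .
$$

The same integrable bounds show that the Riemann sum $E^{(2)}/(m^2L)$ converges as $\eta\to0$. The limit $e_2$ is independent of $L$ and of the boundary condition. By (B3), for $\Gamma_0=CmL$,

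$$
H'-E^{(2)}+\Gamma_0m\ge\tfrac12(H_0+m). \tag{B4}
$$

**Approximate eigenvectors.** Let $\Phi$ be a Fock state with occupied modes $J$ and energy $E_\Phi\le\Gamma m$, with $\Gamma$ fixed. Put $\chi=-\sum_I(w_I/\omega_I)a_I^\dagger\Phi$. Then $(H_0-E_\Phi)\chi=-W_+\Phi$, and both $\|\chi\|$ and $\|H_0^{1/2}\chi\|$ are $\lesssim\sqrt m$. We claim

$$
\big\|(H_0+m)^{-1/2}(H'-E_\Phi-E^{(2)})(\Phi+\chi)\big\|\lesssim m . \tag{B5}
$$

The vector on which $(H_0+m)^{-1/2}$ acts is

$$
W_0(\Phi+\chi)+W_+\chi-E^{(2)}\chi+W_-\Phi+(W_-\chi-E^{(2)}\Phi).
$$

Equation (B3) bounds the first two terms. For the others it suffices to show a norm $\lesssim m^{3/2}$. This is immediate for $E^{(2)}\chi$ and $W_-\Phi$. The last term has three parts.

- Terms that remove the set just created give $E^{(2)}\Phi$, except for the sets that meet $J$. Those sets contribute $O(m^2)$.
- Terms that remove a pair from a created quadruple leave one of $O(L)$ pairs. Each has a coefficient $\lesssim m^2$, so the norm is $\lesssim m^{3/2}$.
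- Terms that empty a mode of $J$ have squared norm at most $\sum_{p\in J}\|[a_p^\dagger,W_-]\chi\|^2$. This is $\lesssim m^3$ by (B2) with $s=3$ and the bound on pair coefficients.

This proves (B5).

**The criterion.** Let $mL$ stay bounded. Put $R=m(H'-E^{(2)}+\Gamma_0m)^{-1}$ and $R_0=m(H_0+\Gamma_0m)^{-1}$.

By (B4) and (B5), $R-R_0\to0$ on the boundedly many Fock states below $\Gamma m$. On their orthogonal complement, both operators have norm $O(\Gamma^{-1/2})$. Hence $\|R-R_0\|\to0$.

In each fermion-parity sector, every eigenvalue of $(H'-E^{(2)})/m$ therefore approaches the corresponding one of $H_0/m$. By (B4), the same holds for the partition functions at $\beta=b/m$ with $b$ fixed.

The bosonic ring is the sum of two parity sectors with opposite boundary conditions. Each vacuum has $L$ particles, so exactly one sector contains its vacuum. The free traces thus add up to $1+O(mLe^{-b})$ when $mLe^{-b}$ is small.

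For a periodic function $F$ and $s\ge2$, the Riemann-sum error is at most $CL^{-s}\|F^{(s)}\|_1$. The third derivative of $\omega_k$ and the second derivative of the symbol of $G$ have $L^1$ norms $O(1/m)$. Therefore $\langle H\rangle_\Omega=Le_1+O(1/L)$, with the same $e_1$ in both sectors.

Choose $\ell=\lceil b^2/m\rceil$. For $2\ell\le L\le12\ell$ and $\beta'\in\{\beta,2\beta\}$,

$$
\log Z_L(\beta')+\beta'L(e_1+m^2e_2)=O(b^{-1}+b^2e^{-b})+o(1).
$$

Taking $b$ large and then $\eta$ small proves the criterion with $d=0$ and a fixed $\varepsilon$. The ground state on these rings approaches the allowed vacuum, so $\rho=1$. The gap of every longer ring is at least $m/b$.

**Order parameters.** Take the first level with $\varepsilon_k\le m^2$ and put $L=12\ell_k$, so that $mL\lesssim1$. By the Proposition, this ring determines the order parameters of both $H$ and $H_0$ up to $O(m)$.

By (B4) and (B5), the vector $\Omega+\chi$ has spectral weight $\lesssim m$ outside the window $|H'-E^{(2)}|<m/(4b)$. The window thus contains an eigenvalue everywhere on the segment from $H_0$ to $H$. At $H_0$ this is the ground-state energy. By continuity and the gap $m/b$, it remains the ground-state energy and is the only eigenvalue in the window. Hence the ground state obeys $\|\psi-\Omega\|\lesssim\sqrt m$.

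Let $S_i$ be the string or parity operator from $i$ to $i+L/2$, and let $\bar S$ be its average over $i$. Both states are translation invariant, so

$$
|\langle S_0\rangle_\psi-\langle S_0\rangle_\Omega|\le2\|\bar S\Omega\|\,\|\psi-\Omega\|+\|\psi-\Omega\|^2 . \tag{B6}
$$

The expectation $\langle S_0S_i\rangle_\Omega$ is an average of terms $\pm\det G_X$. Since $G$ is real and symmetric with $G^2=1$,

$$
(\det G_X)^2\le\exp\Big(-\sum_{x\in X,\,y\notin X}G_{xy}^2\Big).
$$

Let $w=\lfloor m^{-1/3}\rfloor$, and let $i$ be at distance at least $2w$ from both $0$ and $L/2$. Then $X$ contains the $w$ sites on one side of site $0$ and none of the $w$ sites on the other. By (B1), the sum in the exponent is at least $c\log w$.

The excluded $i$ are a fraction $O(w/L)$ of the ring, so $\|\bar S\Omega\|\le Cm^{c'}$ for some $c'>0$. The right side of (B6) is therefore $o(\sqrt m)$. Equation (6), applied to $H_0$, gives the two formulas of Theorem 1. ∎
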